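# A short proof of large-data stability for the one-dimensional Navier–Stokes equations with temperature-dependent transport coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Zhang proved global existence, time-uniform bounds and convergence to equilibrium for a one-dimensional viscous ideal gas on the line and the half-line. Their theorem allows arbitrary $H^1$ data, conductivity $\tilde\kappa\theta^\beta$ with $\beta\ge0$, and viscosity $\tilde\mu\theta^\alpha$ with $\alpha$ small. We give a short, self-contained proof of the full theorem. The specific volume is controlled by one $L^2$ identity for the time-integrated stress. The derivative estimates then reduce to an inequality $Z\le CZ^{3/4}$ in which $\beta$ does not appear. The proof covers every positive $C^2$ conductivity that is bounded away from zero at high temperatures.

## 1. The theorem and previous work

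In Lagrangian coordinates, the specific volume $v>0$, velocity $u$ and temperature $\theta>0$ satisfy

$$
\begin{gathered}
v_t=u_x,\qquad u_t+\Big(\frac{R\theta}{v}\Big)_x=\Big(\frac{\mu(\theta)u_x}{v}\Big)_x,\\
\Big(c_v\theta+\frac{u^2}2\Big)_t+\Big(\frac{R\theta u}{v}\Big)_x=\Big(\frac{\kappa(\theta)\theta_x+\mu(\theta)uu_x}{v}\Big)_x,
\end{gathered}\tag{1.1}
$$

where $R,c_v>0$ are constants. We require $(v,u,\theta)\to(1,0,1)$ at spatial infinity and consider three problems:

- (I) $\Omega=\mathbb R$;
- (II) $\Omega=(0,\infty)$, with $u(0,t)=0$ and $\theta_x(0,t)=0$;
- (III) $\Omega=(0,\infty)$, with $u(0,t)=0$ and $\theta(0,t)=1$.

For an arbitrary $M\ge2$, the initial data satisfy

$$
\|(v_0-1,u_0,\theta_0-1)\|_{H^1}\le M,\qquad v_0,\theta_0\ge 1/M. \tag{1.2}
$$

They also satisfy the necessary compatibility conditions: $u_0(0)=0$ in (II) and (III), and $\theta_0(0)=1$ in (III).

**Theorem 1 (Wang–Zhang [13]).** *Let $\mu=\tilde\mu\theta^\alpha$ and $\kappa=\tilde\kappa\theta^\beta$, with $\tilde\mu,\tilde\kappa>0$ and $\beta\ge0$. There are $\varepsilon_0>0$ and $C_0>1$, depending only on $R,c_v,\tilde\mu,\tilde\kappa,\beta,M$, such that for $0\le\alpha\le\varepsilon_0$ each of (I)–(III) has a unique global strong solution. It satisfies*

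$$
\begin{gathered}
(v-1,u,\theta-1)\in C([0,\infty);H^1)\cap L^\infty(0,\infty;H^1),\\
v_t\in L^\infty(0,\infty;L^2)\cap L^2(0,\infty;H^1),\\
v_x,u_x,\theta_x,u_t,\theta_t,v_{xt},u_{xx},\theta_{xx}\in L^2(\Omega\times(0,\infty)),
\end{gathered}\tag{1.3}
$$

$$
C_0^{-1}\le v,\theta\le C_0\quad\text{on }\bar\Omega\times[0,\infty), \tag{1.4}
$$

*and, for every $2<p\le\infty$,*

$$
\|(v-1,u,\theta-1)(t)\|_{L^p}+\|(v_x,u_x,\theta_x)(t)\|_{L^2}\to0\quad\text{as }t\to\infty. \tag{1.5}
$$

We prove the following more general statement.

**Theorem 2.** *Let $\tilde\mu>0$, and let $\kappa\in C^2(0,\infty)$ be positive with $\inf_{\theta\ge1}\kappa(\theta)>0$. There are $\varepsilon>0$ and $C_0>1$, depending only on $R,c_v,\tilde\mu,\kappa,M$, with the following property. If $\mu\in C^2(0,\infty)$ is positive and*

$$
|\mu-\tilde\mu|+|\mu'|\le\varepsilon\tilde\mu\quad\text{on }[C_0^{-1},C_0], \tag{1.6}
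$$

*then each of (I)–(III) has a unique global strong solution, and (1.3)–(1.5) hold.*

Theorem 1 follows, because $\theta^\alpha\to1$ in $C^1([C_0^{-1},C_0])$ as $\alpha\to0$. Small negative $\alpha$ is covered too. We make no claim for $\alpha$ that is not small.

### Previous results

For constant coefficients, large-data global existence is due to Kazhikhov–Shelukhin [5] and Kazhikhov [4]. On unbounded domains, Jiang [2] proved time-uniform bounds for $v$. Li–Liang [7] proved time-uniform bounds for $\theta$ and convergence to equilibrium. For $\alpha=0<\beta$, existence is due to Li–Shu–Xu [9] and stability to Li–Xu [10].

Small $\alpha$ was treated by Wang–Zhao [12], with an additional dependence of the coefficients on $v$, and by Sun–Zhang–Zhao [11] on an interval. Dong–Guo [1] treated the line when $v_0-1\in H^2$. The $H^1$ result for all three problems is [13]. Li–Liu [8] proved a theorem for planar magnetohydrodynamics that contains the corresponding result for (I) and (II).

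The proofs in [8] and [13] divide the momentum equation by $\mu$, represent $v$ on each unit interval, and distinguish cases in $\beta$. In [13] the temperature bound uses the Li–Liang multipliers $u(\theta-2)_+$ and $u^3$. Powers of $\sup\theta$ are then tracked through all derivative estimates, separately for $\beta\le1$ and $\beta>1$.

### What is new

1. **The variation of the viscosity is treated as a force bounded in $L^2_{x,t}$.** We never divide by $\mu$ or differentiate it in time. The bootstrap has one hypothesis, (3.1).
2. **The volume is bounded without localization.** An $L^2$ identity bounds the time-integrated stress on both sides (Step 2). No unit intervals, cutoffs or spatial averages are needed.
3. **The estimates close in $Z=1+\int\|u_x\|_\infty^2\,dt$.** We obtain $Z\le CZ^{3/4}$ (Step 5). This removes the multipliers $u(\theta-2)_+$ and $u^3$, the powers of $\sup\theta$, and all cases in $\beta$. The upper bound for $\theta$ follows afterwards by comparison.

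The other ingredients are known ideas, reproved here. They are the entropy identity and the integrating factor for $v$ [4, 5], Kanel's functional and his estimate for $v_x/v$ [3], and the truncation $(\theta-2)_+$ [7]. The use of times of small dissipation to bound $v$ and $\theta$ from below appears in [8, 13]. Energy estimates for fluxes are standard; see, for example, [6]. No result from these papers is assumed.

## 2. Preliminaries

Measure $x$, $t$ and $u$ in the units $\tilde\mu/\sqrt R$, $\tilde\mu/R$ and $\sqrt R$. This replaces $(R,c_v,\mu,\kappa)$ by $(1,\,c_v/R,\,\mu/\tilde\mu,\,\kappa/(R\tilde\mu))$. We therefore assume $R=\tilde\mu=1$ and write $c=c_v$.

Let $Q=\Omega\times(0,T)$. We write $\int$ for integration over $\Omega$, $\iint$ for integration over $Q$, and $\|\cdot\|$, $\|\cdot\|_\infty$ for the norms of $L^2(\Omega)$, $L^\infty(\Omega)$. We often use

$$
\|z\|_\infty^2\le2\|z\|\,\|z_x\|,\qquad z\in H^1(\Omega). \tag{2.1}
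$$

Let $W=H^1(0,T;L^2)\cap L^2(0,T;H^2)$, which embeds in $C([0,T];H^1)$. A *strong solution* on $[0,T]$ has $u,\theta-1\in W$ and $v=v_0+\int_0^tu_x\,ds$, with $v$ and $\theta$ bounded away from zero. It satisfies (1.1) almost everywhere, together with the initial and boundary conditions.

**Lemma 3.** *For positive $\mu,\kappa\in C^2(0,\infty)$ and data as above, a strong solution exists for a time depending only on $M,c,\mu,\kappa$. Strong solutions are unique.*

This is standard; a proof is included in Section 5.

Put

$$
P=\frac\theta v,\quad \tau=\frac{u_x}v,\quad q=\frac{\kappa\theta_x}v,\quad
f=\frac{(\mu u_x-\theta)u_x}{v},\quad r=\big((\mu-1)\tau\big)_x .
$$

For strong solutions, (1.1) is equivalent to

$$
v_t=u_x,\qquad u_t=\tau_x-P_x+r,\qquad c\,\theta_t=q_x+f. \tag{2.2}
$$

The functions $\tau$, $q$ and $P-1$ lie in $L^2(0,T;H^1)$, so integrations by parts produce no terms at infinity. We record two identities.

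**Gradient identity.** Let $z\in W$, with $z=0$ or $z_x=0$ at $x=0$ if $\Omega$ is the half-line. For $m=1$ or $m=1/v$,

$$
\frac d{dt}\int mz_x^2=-2\int(mz_x)_xz_t+\int m_tz_x^2. \tag{2.3}
$$

If $z$ is smooth in $t$, this is an integration by parts. In general, reflect and mollify $z$ in $t$. This preserves the boundary condition and converges in $W$. The integrated identity passes to the limit because $m$ is bounded, $m_x\in L^\infty_tL^2_x$ and $m_t\in L^2_tL^\infty_x$.

**Truncation identity.** Let $b(t)$ be absolutely continuous. Suppose either that $b\ge2$ and $w=\max(\theta-b,0)$, or that $0<b\le\frac12$ and $w=\min(\theta-b,0)$. Multiplying the temperature equation by $w$ gives

$$
\frac c2\frac d{dt}\|w\|^2+\int\frac{\kappa w_x^2}{v}=\int(f-cb')\,w. \tag{2.4}
$$

The integrals converge because $\{w(\cdot,t)\ne0\}$ has bounded measure. There is no boundary term, since at $x=0$ we have $q=0$ in (II) and $w=0$ in (III).

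## 3. The a priori estimate

In this section, all constants depend only on $c$, $\kappa$ and $M$. They do not depend on $T$ or on the function $\mu$.

**Proposition 4.** *Let $\kappa$ be as in Theorem 2. Suppose that a strong solution on $[0,T]$ satisfies*

$$
\delta(T):=\sup_{0\le t\le T}\|\mu(\theta)-1\|_\infty+\|r\|_{L^2(Q)}\le\tfrac12 . \tag{3.1}
$$

*Then $C_0^{-1}\le v,\theta\le C_0$, and*

$$
\sup_{t\le T}\|(v-1,u,\theta-1)\|_{H^1}^2+\iint\big(v_x^2+u_x^2+\theta_x^2+u_t^2+\theta_t^2+u_{xx}^2+\theta_{xx}^2+\tau_x^2\big)\le C. \tag{3.2}
$$

### Step 1. Entropy

Let $\eta(y)=y-1-\ln y$. Multiply the three equations in (2.2) by $1-1/v$, $u$ and $1-1/\theta$, add, and integrate. This gives

$$
\frac d{dt}\int\Big(\frac{u^2}2+\eta(v)+c\,\eta(\theta)\Big)+D(t)=0,\qquad
D=\int\Big(\frac{\mu u_x^2}{v\theta}+\frac{\kappa\theta_x^2}{v\theta^2}\Big).
$$

Hence, for all $t\le T$,

$$
\|u\|^2+\int\big(\eta(v)+\eta(\theta)\big)+\int_0^TD\,dt\le C. \tag{3.3}
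$$

We have $1+y\le C\eta(y)$ outside $[\frac12,\frac32]$, and $|y-1|\le C\big(\eta(y)^{1/2}+\eta(y)\big)$ for all $y>0$. Therefore, for every $\varphi\in H^1$,

$$
\big|\{v<\tfrac12\}\big|+\int_{\{\theta>3/2\}}\theta\le C,\qquad
\Big|\int(v-\theta)\varphi\Big|\le C\big(\|\varphi\|+\|\varphi\|_\infty\big). \tag{3.4}
$$

Next let $\Psi(y)=\int_1^y\sqrt{\eta(\xi)\kappa(\xi)}\,d\xi/\xi$. Since $\theta\to1$ at infinity, Cauchy–Schwarz gives

$$
\Psi(\theta)^2\le\Big(\int|\Psi(\theta)_x|\Big)^2\le\int\eta(\theta)\int\frac{\kappa\theta_x^2}{\theta^2}\le C\|v\|_\infty D .
$$

For $y\le\frac12$ we have $|\Psi(y)|\ge|\Psi(\frac12)|>0$. For $y\ge2$ we have $\Psi(y)\ge\sqrt y/C$, because $\inf_{\xi\ge1}\kappa(\xi)>0$. Thus, for almost every $t$,

$$
1+\theta(x,t)\le C\|v(t)\|_\infty D(t)\qquad\text{wherever }\theta(x,t)\notin[\tfrac12,2]. \tag{3.5}
$$

### Step 2. The time-integrated stress grows sublinearly

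Let $G=\tau-P+1$, so that

$$
u_t=G_x+r,\qquad vG=u_x+v-\theta. \tag{3.6}
$$

We claim that

$$
\Big|\int_s^tG(x,t')\,dt'\Big|\le C(1+t-s)^{5/6}\qquad(x\in\bar\Omega,\ 0\le s\le t\le T). \tag{3.7}
$$

Fix $s<t_1\le T$ and put $\ell=1+t_1-s$. For $t\in[s,t_1]$ let $H(\cdot,t)=\int_s^tG\,dt'$, and set

$$
X=\sup_{[s,t_1]}\|H\|,\qquad Y=\sup_{[s,t_1]}\|H\|_\infty .
$$

By (3.6), $H_x=u(t)-u(s)-\int_s^tr\,dt'$. Hence (3.1), (3.3) and (2.1) give

$$
\|H_x\|\le C\ell^{1/2},\qquad Y^2\le C\ell^{1/2}X. \tag{3.8}
$$

Using $v_t=u_x$, then (3.6), and then (3.3), (3.4) and (3.8), we find

$$
\begin{aligned}
\frac d{dt}\int vH^2&=\int u_x(H^2+2H)+2\int(v-\theta)H\\
&=-2\int u\,(H+1)H_x+2\int(v-\theta)H\ \le\ C\ell^{1/2}(1+Y)+CX .
\end{aligned}
$$

On the half-line the boundary term vanishes because $u(0,t)=0$.

By (3.4) and (3.8),

$$
\|H\|^2\le2\int vH^2+\big|\{v<\tfrac12\}\big|\,Y^2\le2\int vH^2+C\ell X .
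$$

Since $H(\cdot,s)=0$, integration in time gives $X^2\le C\ell^{3/2}(1+Y)+C\ell X$. Hence $X^2\le C\ell^2+C\ell^{3/2}Y$. Using (3.8) once more,

$$
Y^4\le C\ell X^2\le C\ell^3+C\ell^{5/2}Y .
$$

Thus $Y\le C\ell^{5/6}$, which proves (3.7).

### Step 3. Upper and lower bounds for $v$

By (3.6), $v_t=(G-1)v+\theta$. Therefore

$$
v(x,t)=\Gamma(x,0,t)\,v_0(x)+\int_0^t\Gamma(x,s,t)\,\theta(x,s)\,ds,\qquad
\Gamma(x,s,t)=\exp\int_s^t(G-1)\,dt' . \tag{3.9}
$$

The right side of (3.7) is at most $C+(t-s)/2$, so

$$
C^{-1}e^{-3(t-s)/2}\le\Gamma(x,s,t)\le Ce^{-(t-s)/2}.
$$

By (3.5), $\theta\le2+C\|v\|_\infty D$. Then (3.9) gives

$$
\|v(t)\|_\infty\le C+C\int_0^tD\,\|v\|_\infty\,ds .
$$

Gronwall's inequality and (3.3) yield $v\le C$.

Now (3.5) shows that $D(t)\ge1/C$ whenever $\inf_x\theta(x,t)<\frac12$. By (3.3), these times form a set of measure at most some constant $L$.

If $t\le L+1$, the first term in (3.9) is at least $1/C$. If $t>L+1$, then $\inf_x\theta\ge\frac12$ on a subset of $[t-L-1,t]$ of measure at least $1$, so the second term is at least $1/C$. Thus

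$$
C^{-1}\le v\le C .
$$

### Step 4. Lower bound for $\theta$

Where $\theta<\frac12$, completing the square in $f$ and using $1\le CD(t)$ gives

$$
f\ge-\frac{\theta^2}{4\mu v}\ge-C_1D(t)\,\theta .
$$

Take $b(t)=M^{-1}\exp\big(-\frac{C_1}{c}\int_0^tD\,ds\big)\le\frac12$. On $\{\theta<b\}$ we have $f\ge-C_1Db=cb'$. So the right side of (2.4) is nonpositive for $w=\min(\theta-b,0)$. Since $w=0$ initially, $w\equiv0$. Hence

$$
\theta\ge b\ge C^{-1}.
$$

In particular $\kappa(\theta)\ge1/C$, and (3.3) gives

$$
\iint\Big(\frac{u_x^2}\theta+\frac{\theta_x^2}{\theta^2}\Big)\le C. \tag{3.10}
$$

### Step 5. The closing inequality

Define the finite quantities

$$
A=1+\iint\Big(u_x^2+\frac{\theta_x^2}\theta\Big),\qquad
B=1+\iint\big(\theta u_x^2+\theta_x^2\big),\qquad
Z=1+\int_0^T\|u_x\|_\infty^2\,dt .
$$

The integrands in $A$ and $B$ are $\theta$ and $\theta^2$ times the integrand in (3.10). Cauchy–Schwarz therefore gives $A\le CB^{1/2}$.

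**(a) Temperature.** Let $h(t)=\int\theta_x^2/\theta$, so that $\int_0^Th\,dt\le A$. Where $\theta>2$, (3.4) gives

$$
\theta^2\le16\big(\theta-\tfrac32\big)^2\le16\Big(\int_{\{\theta>3/2\}}|\theta_x|\Big)^2\le16\,h(t)\int_{\{\theta>3/2\}}\theta\le Ch(t). \tag{3.11}
$$

Since $f\le C(u_x^2+\theta^2)$, it follows that

$$
f\le g(t):=C_2\big(\|u_x\|_\infty^2+h(t)\big)\ \text{ on }\{\theta>2\},\qquad\int_0^Tg\,dt\le C(Z+A). \tag{3.12}
$$

Apply (2.4) with $b=2$. Since $\int w\le C$ by (3.4), we obtain

$$
\iint_{\{\theta>2\}}\theta_x^2\le C(Z+A).
$$

Also $\iint_{\{\theta>2\}}\theta u_x^2\le CZ$ by (3.4). The set $\{\theta\le2\}$ contributes at most $C$ to $B$, by (3.10). Hence $B\le C(Z+A)\le CZ+CB^{1/2}$, and so

$$
B\le CZ,\qquad A\le CZ^{1/2}. \tag{3.13}
$$

**(b) Pressure.** Let $\omega=v_x/v$. Since $(\ln v)_t=\tau$,

$$
\omega_t=\tau_x=u_t+P_x-r,\qquad P_x=\frac{\theta_x}v-P\omega .
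$$

Using $-\int u\tau_x=\int u_x^2/v$ and Steps 3 and 4, we obtain

$$
\begin{aligned}
\frac d{dt}\int\Big(\frac{\omega^2}2-u\omega\Big)+\int P\omega^2
&=\int\Big(\frac{\theta_x}v-r\Big)\omega+\int\frac{u_x^2}v\\
&\le\frac12\int P\omega^2+C\int\Big(\frac{\theta_x^2}\theta+r^2+u_x^2\Big).
\end{aligned}
$$

Integrate in time and use $|\int u\omega|\le\frac14\|\omega\|^2+C$. This gives

$$
\sup_t\|v_x\|^2+\iint\theta v_x^2\le CA. \tag{3.14}
$$

Splitting at $\theta=2$ and using (3.11),

$$
\iint\theta^2v_x^2\le2\iint\theta v_x^2+C\sup_t\|v_x\|^2\int_0^Th\,dt\le CA^2 .
$$

Together with (3.13), this yields

$$
\iint P_x^2\le C(B+A^2)\le CZ. \tag{3.15}
$$

**(c) A flux estimate.** We use the following estimate twice. Let $z$ be as in (2.3) and put $j=z_x/v$. Suppose that $z_t=a\,(j_x+F)$, where $C^{-1}\le a(x,t)\le C$. Then

$$
\sup_t\|j\|^2+\iint j_x^2\le C\|j(\cdot,0)\|^2+C\iint(j^2+F^2). \tag{3.16}
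$$

Indeed, (2.3) with $m=1/v$ gives

$$
\frac12\frac d{dt}\int vj^2+\int aj_x^2=-\int aFj_x-\frac12\int u_xj^2=-\int aFj_x+\int u\,j\,j_x .
$$

By (3.3) and (2.1), the last integral is at most $\|u\|\,\|j\|_\infty\|j_x\|\le C\|j\|^{1/2}\|j_x\|^{3/2}$. Young's inequality proves (3.16).

**(d) Velocity.** Apply (3.16) with $z=u$, $j=\tau$, $a=1$ and $F=r-P_x$. By (3.1), (3.13) and (3.15),

$$
\sup_t\|\tau\|^2+\iint\tau_x^2\le CZ. \tag{3.17}
$$

Now (2.1), (3.17) and (3.13) give

$$
Z\le1+C\Big(\iint\tau^2\Big)^{1/2}\Big(\iint\tau_x^2\Big)^{1/2}\le CA^{1/2}Z^{1/2}\le CZ^{3/4}.
$$

Therefore $Z\le C$. In particular, the quantities in (3.13), (3.14), (3.15) and (3.17) are all bounded by $C$.

### Step 6. Upper bound for $\theta$ and the remaining norms

Take $b(t)=1+M+c^{-1}\int_0^tg\,ds$ and $w=\max(\theta-b,0)$. Then $w=0$ initially, by (1.2) and (2.1). By (3.12), the right side of (2.4) is nonpositive. Hence

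$$
\theta\le b\le C .
$$

This completes the pointwise bounds. With (3.3), they give $\|v-1\|+\|\theta-1\|\le C$. Moreover,

$$
\iint(q^2+f^2)\le C\iint(\theta_x^2+u_x^2+u_x^4)\le C\Big(B+A+Z\sup_t\|u_x\|^2\Big)\le C .
$$

The function $z=\int_1^\theta\kappa(\xi)\,d\xi$ lies in $W$, because $\theta_x\in L^\infty_tL^2_x\cap L^2_tL^\infty_x\subset L^4(Q)$. It satisfies the same homogeneous boundary condition as $\theta-1$. Also $z_x/v=q$ and $z_t=(\kappa/c)(q_x+f)$. Thus (3.16) gives

$$
\sup_t\|q\|^2+\iint q_x^2\le C .
$$

We now have $\sup_t\|(v_x,u_x,\theta_x)\|\le C$. By (2.1), $\int_0^T(\|\tau\|_\infty^2+\|q\|_\infty^2)\,dt\le C$. Therefore

$$
u_{xx}=v\tau_x+v_x\tau\qquad\text{and}\qquad\theta_{xx}=\frac v\kappa\,q_x+\Big(\frac v\kappa\Big)_xq
$$

are bounded by $C$ in $L^2(Q)$. By (2.2), so are $u_t$ and $\theta_t$. The $L^2(Q)$ bounds for $u_x,\theta_x,v_x$ follow from (3.13), (3.14) and Step 4. This proves Proposition 4. ∎

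## 4. Proof of Theorem 2

**Global existence.** Take $C_0$ from Proposition 4, enlarged so that $C_0\ge1+M$. Then $C_0^{-1}\le\theta_0\le C_0$. Assume (1.6), and let $[0,T^*)$ be the maximal interval of existence given by Lemma 3.

Suppose that $T<T^*$ and $\delta(T)\le\frac12$. Since $r=(\mu-1)\tau_x+\mu'(\theta)\theta_x\tau$, Proposition 4 and (2.1) give

$$
\delta(T)\le\varepsilon\Big(1+\|\tau_x\|_{L^2(Q)}+\sup_t\|\theta_x\|\,\|\tau\|_{L^2_tL^\infty_x}\Big)\le C_3\,\varepsilon ,
$$

where $C_3\ge1$ depends only on $c,\kappa,M$. Choose $\varepsilon=1/(4C_3)$. Then $\delta(T)\le\frac12$ implies $\delta(T)\le\frac14$.

The function $\delta$ is continuous on $[0,T^*)$, and $\delta(0)\le\varepsilon\le\frac14$. Hence $\delta\le\frac14$ throughout, and Proposition 4 applies for every $T<T^*$. Lemma 3 can then be restarted from any time below $T^*$ with a fixed lifespan. Therefore $T^*=\infty$.

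Letting $T\to\infty$ in Proposition 4 and using $v_t=u_x$ gives (1.3) and (1.4). Uniqueness is part of Lemma 3.

**Decay.** Let $y(t)=\|(v_x,u_x,\theta_x)(t)\|^2$. By (2.3) with $m=1$,

$$
y'=2\int\big(v_xu_{xx}-u_{xx}u_t-\theta_{xx}\theta_t\big).
$$

By (1.3), both $y$ and $y'$ belong to $L^1(0,\infty)$. Hence $y(t)\to0$.

Each $z\in\{v-1,u,\theta-1\}$ is bounded in $L^2$, so (2.1) gives $\|z\|_\infty\to0$. Finally, $\|z\|_{L^p}\le\|z\|^{2/p}\|z\|_\infty^{1-2/p}\to0$ for $2<p<\infty$. This proves (1.5), and with it Theorems 2 and 1. ∎

## 5. Proof of Lemma 3

Let $T\le1$, and give $W$ the norm

$$
\|z\|_W=\sup_t\|z\|_{H^1}+\|z_t\|_{L^2(Q)}+\|z_{xx}\|_{L^2(Q)} .
$$

By (2.1) and Cauchy–Schwarz in time, there is an absolute constant $C$ such that

$$
\|z-z(\cdot,0)\|_{L^\infty(Q)}+\|z_x\|_{L^2_tL^\infty_x}+\sup_t\Big\|\int_0^tz_x\,ds\Big\|_{H^1}\le CT^{1/4}\|z\|_W. \tag{5.1}
$$

**The linear problem.** Let $a(x)$ lie between two positive constants. Consider $-a\partial_x^2$ on $H^2(\Omega)$, with a homogeneous Dirichlet or Neumann condition if $\Omega$ is the half-line. This operator is self-adjoint and nonnegative in $L^2(dx/a)$. Its form domain is $H^1_0$ in the Dirichlet case and $H^1$ otherwise.

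By the spectral theorem, the equation $z_t-az_{xx}=F$ has a unique solution in $W$ for every $F\in L^2(Q)$ and every initial value $z_0$ in the form domain. Multiplying by $z_t/a$ gives

$$
\|z\|_W\le C_*\big(\|z_0\|_{H^1}+\|F\|_{L^2(Q)}\big), \tag{5.2}
$$

where $C_*$ depends only on the bounds for $a$. The same holds for diagonal systems.

**The fixed point.** For $U=(u,\theta-1)$, set $v=v_0+\int_0^tu_x\,ds$ and

$$
\Lambda(v,\theta)=\operatorname{diag}\Big(\frac{\mu(\theta)}v,\frac{\kappa(\theta)}{cv}\Big).
$$

The last two equations in (2.2) take the form

$$
U_t-\Lambda(v_0,\theta_0)U_{xx}=N(U):=\big[\Lambda(v,\theta)-\Lambda(v_0,\theta_0)\big]U_{xx}+S(U).
$$

Each component of $S$ is a finite sum of terms $\phi(v,\theta)\,p_1$ and $\phi(v,\theta)\,p_1p_2$. Here $\phi\in C^1((0,\infty)^2)$, $p_1\in\{v_x,u_x,\theta_x\}$ and $p_2\in\{u_x,\theta_x\}$.

Let $\mathcal B_\rho$ be the closed set of $U\in W^2$ that satisfy the initial and boundary conditions and $\|U\|_W\le\rho$. If $T$ is small in terms of $\rho$ and $M$, then (5.1) keeps $v$ and $\theta$ in $[1/(2M),M+2]$ for all $U\in\mathcal B_\rho$.

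Estimate the square bracket in $L^\infty(Q)$, the factor $p_1$ in $L^\infty_tL^2_x$, and the factor $p_2$ in $L^2_tL^\infty_x$. By (5.1), the bracket and $p_2$ each supply a factor $T^{1/4}$. The terms $\phi\,p_1$ gain $T^{1/2}$ from the time integration. Differences are estimated in the same way, one factor at a time. For $U,\hat U\in\mathcal B_\rho$, which agree at $t=0$, this gives

$$
\|N(U)\|_{L^2(Q)}\le C_\rho T^{1/4},\qquad
\|N(U)-N(\hat U)\|_{L^2(Q)}\le C_\rho T^{1/4}\|U-\hat U\|_W, \tag{5.3}
$$

where $C_\rho$ depends only on $\rho,M,c,\mu,\kappa$.

Take $\rho=C_*(M+1)$. Then $\mathcal B_\rho$ is nonempty, since it contains the linear solution with $F=0$. Map $U$ to the solution of the linear problem with $F=N(U)$. By (5.2) and (5.3), this map is a contraction of $\mathcal B_\rho$ into itself once $T$ is small in terms of $M,c,\mu,\kappa$. Its fixed point is a strong solution.

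**Uniqueness.** Two strong solutions with the same data lie in a common $\mathcal B_\rho$, for some $\rho$ and all small $T$. By (5.2) and (5.3), they agree on a short interval. Restarting at the last time up to which they agree shows that they agree as long as both exist. ∎

## References

1. W. Dong and Z. Guo, *Cauchy problem for the Navier–Stokes equations with temperature-dependent transport coefficients and large data* (2025); result as described in [8, 13].
2. S. Jiang, *Large-time behavior of solutions to the equations of a one-dimensional viscous polytropic ideal gas in unbounded domains*, Comm. Math. Phys. 200 (1999), 181–193.
3. Ya. I. Kanel', *On a model system of equations of one-dimensional gas motion*, Differential Equations 4 (1968), 374–380.
4. A. V. Kazhikhov, *Cauchy problem for viscous gas equations*, Siberian Math. J. 23 (1982), 44–49.
5. A. V. Kazhikhov and V. V. Shelukhin, *Unique global solution with respect to time of initial-boundary value problems for one-dimensional equations of a viscous gas*, J. Appl. Math. Mech. 41 (1977), 273–282.
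6. Jinkai Li, *Global well-posedness of the 1D compressible Navier–Stokes equations with constant heat conductivity and nonnegative density*, arXiv:1801.09395.
7. Jing Li and Z. Liang, *Some uniform estimates and large-time behavior of solutions to one-dimensional compressible Navier–Stokes system in unbounded domains with large data*, Arch. Ration. Mech. Anal. 220 (2016), 1195–1208.
8. Jing Li and Z. Liu, *Large-time behavior for one-dimensional planar compressible magnetohydrodynamic equations on unbounded domains*, arXiv:2609.20126.
9. K. Li, X. Shu and X. Xu, *Global existence of strong solutions to compressible Navier–Stokes system with degenerate heat conductivity in unbounded domains*, arXiv:1809.00609.
10. K. Li and X. Xu, *Large-time behavior of solutions to compressible Navier–Stokes system in unbounded domains with degenerate heat-conductivity and large data*, arXiv:2407.12785.
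11. Y. Sun, J. Zhang and X. Zhao, *Nonlinearly exponential stability for the compressible Navier–Stokes equations with temperature-dependent transport coefficients*, J. Differential Equations 286 (2021), 676–709.
12. T. Wang and H. Zhao, *One-dimensional compressible heat-conducting gas with temperature-dependent viscosity*, Math. Models Methods Appl. Sci. 26 (2016), 2237–2275.
13. H. Wang and R. Zhang, *Initial and initial boundary value problems for the Navier–Stokes equations with temperature-dependent transport coefficients and large data*, arXiv:2609.24435.
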